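\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{W_0^{1,p}(\Omega)}
\newcommand{\Lip}{W^{1,\infty}(\Omega)}
\newcommand{\intO}{\int_\Omega}
\newcommand{\ph}{\varphi_1}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}[1]{\ensuremath{(\mathcal{P}_{#1})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Two-sided improved Friedrichs inequality in nonsmooth domains}
\author{Claude}
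\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-8ex}
\begin{abstract}
Let $p>1$, $1\le q\le p$, and let $\Omega$ be a John domain. We prove that the deficit $\|\nabla u\|_p^p-\lambda_1\|u\|_q^p$ of the sharp Friedrichs inequality in $W_0^{1,p}(\Omega)$ is comparable, from above and below, to a weighted distance from $u$ to the line of minimizers. This extends an inequality of Bobkov and Kolonitskii, obtained for $p\ge q\ge2$ and $C^{1,\alpha}$ domains. If $q=p\le 2$, the estimate holds in every domain of finite measure. If $q<p$, it is equivalent to a weighted Poincar\'e inequality, and it fails in domains with an outward cusp.

\smallskip
\noindent{\bf Keywords}: $p$-Laplacian; improved Friedrichs inequality; stability; John domain; weighted Poincar\'e inequality.

\smallskip
\noindent{\bf MSC2020}: 35A23, 35J92, 35P30, 46E35.
\end{abstract}

\begin{quote}
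\tableofcontents
\end{quote}

\section{Introduction}\label{sec:intro}

Let $1<p<\infty$, $1\le q\le p$, and let $\Omega\subset\R^N$, $N\ge1$, be a connected open set of finite measure. These assumptions are in force throughout the paper. Denoting by $\|\cdot\|_r$ the norm of $L^r(\Omega)$, we put
\[
\lambda_1=\min\left\{\frac{\|\nabla u\|_p^p}{\|u\|_q^p}:~u\in\W\setminus\{0\}\right\}.
\]
All minimizers are multiples of one positive function $\ph\in L^\infty(\Omega)\cap C^1(\Omega)$, see, e.g., \cite{BK,FL,Tol}. We normalize it by $\|\ph\|_q=1$, so that
\begin{equation}\label{eq:EL}
\intO|\nabla\ph|^{p-2}\langle\nabla\ph,\nabla v\rangle\,dx=\lambda_1\intO\ph^{q-1}v\,dx
\quad\text{for all}~v\in\W.
\end{equation}
(For $q=1$, this holds because $\ph$ also minimizes $\|\nabla u\|_p^p-\lambda_1|\intO u\,dx|^p$.) The sharp \textit{Friedrichs inequality} says that the deficit
\[
J[u]=\|\nabla u\|_p^p-\lambda_1\|u\|_q^p
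\]
is nonnegative in $\W$. We study how $J[u]$ is related to the distance from $u$ to $\R\ph$. To this end, write
\[
u=u^\parallel\ph+u^\perp,\quad u^\parallel=\intO\ph^{q-1}u\,dx,
\quad\text{and, for $p\ge2$,}\quad
\|v\|_{\ph}^2=\intO|\nabla\ph|^{p-2}|\nabla v|^2\,dx.
\]

For $q=p>2$ and a class of smooth domains, \textsc{Fleckinger-Pell\'e} \& \textsc{Tak\'a\v{c}} \cite{FT} proved the inequality
\begin{equation}\label{eq:BK}
J[u]\ge C\left(|u^\parallel|^{p-2}\|u^\perp\|_{\ph}^2+\|\nabla u^\perp\|_p^p\right),
\end{equation}
with the $L^2(\Omega)$-orthogonal decomposition of $u$ in place of the one above. \textsc{Bobkov} \& \textsc{Kolonitskii} \cite[Theorem~1.1]{BK} established \eqref{eq:BK} for $p\ge q\ge2$, $p>2$, in bounded domains of class $C^{1,\alpha}$, and they expected it to persist for $1<q<2$, see \cite[Remark~3.3]{BK}.\footnote{The numbering of statements in \cite{BK} refers to the arXiv version.} Both proofs linearize the $p$-Laplacian at $\ph$ and rely on the Hopf lemma.

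The subsequent progress concerns the homogeneous case $q=p$. \textsc{Yessirkegenov} \& \textsc{Zhangirbayev} \cite{YZ1,YZ2} obtained, for convex domains and with an explicit constant, the gradient stability estimate
\begin{equation}\label{eq:YZ}
\frac{J[u]}{\|\nabla u\|_p^p}\ge C\inf_{t\in\R}\left(\frac{\|\nabla(u-t\ph)\|_p}{\|\nabla u\|_p}\right)^{\max\{2,p\}}.
\end{equation}
For $1<p<2$, they also treated domains of class $C^2$, thereby confirming a conjecture from \cite[Section~8]{FT}; see \cite{DT} for earlier results in this range. In addition, they bounded the left-hand side of \eqref{eq:YZ} from above by the same distance raised to the smaller power $p$. \textsc{Chen} \& \textsc{Hauer} \cite{CH} proved a Poincar\'e inequality with the degenerate weight $\ph^2|\nabla\ph|^{p-2}$ in convex domains and used it to estimate the fundamental gap.

\smallskip
Our aim is to determine the exact order of $J[u]$ for all admissible $p$ and $q$, without smoothness or convexity of $\Omega$. It is given by the functional
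\[
M[u]=\intO\left(|u^\parallel||\nabla\ph|+|\nabla u^\perp|\right)^{p-2}|\nabla u^\perp|^2\,dx,
\]
where the integrand is set to zero whenever $\nabla u^\perp=0$. Let $d(x)=\mathrm{dist}(x,\partial\Omega)$. Our geometric assumption is that $\Omega$ is a \textit{John domain}:
\begin{enumerate}[label={($\mathcal{J}$)}]
\item\label{J} $\Omega$ is bounded, and there exist $x_0\in\Omega$ and $c_0\in(0,1]$ such that every $x\in\Omega$ is joined to $x_0$ by a curve $\sigma:[0,L]\to\Omega$, parametrized by arc length, with $\sigma(0)=x$ and $d(\sigma(t))\ge c_0t$ for all $t$.
\end{enumerate}
Every bounded Lipschitz domain satisfies \ref{J}, and so do the slit disk and the Koch snowflake. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $p>1$, $1\le q\le p$, and let \ref{J} hold. Then there exist $C_1=C_1(p,q,\Omega)>0$ and $C_2=C_2(p)>0$ such that
\begin{equation}\label{eq:main}
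C_1M[u]\le\|\nabla u\|_p^p-\lambda_1\|u\|_q^p\le C_2M[u]
\quad\text{for all}~u\in\W.
\end{equation}
\end{theorem}

If $p\ge2$, then $M[u]$ is comparable to the expression in the parentheses in \eqref{eq:BK}. Thus, Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{BK} and confirms the expectation about $q<2$. It also shows that the remainder cannot be enlarged by more than a constant factor. If $p<2$, then the H\"older inequality and the bound $\lambda_1^{1/p}|u^\parallel|\le\|\nabla u\|_p$ give, for $u\neq0$,
\begin{equation}\label{eq:holder}
M[u]\ge\left(\lambda_1^{1/p}|u^\parallel|+\|\nabla u^\perp\|_p\right)^{p-2}\|\nabla u^\perp\|_p^2
\ge 3^{p-2}\|\nabla u\|_p^{p-2}\|\nabla u^\perp\|_p^2.
\end{equation}
Hence, \eqref{eq:main} implies \eqref{eq:YZ} for all $p$ and $q$. Unlike the constants in \cite{CH,YZ2}, our $C_1$ is not explicit.

The proof does not use linearization. We write $u=\ph z$, introduce the probability measure $d\mu=\ph^q\,dx$, and use the Picone identity to reduce \eqref{eq:main} to one of the weighted Poincar\'e inequalities
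\begin{equation}\tag{$\mathcal{P}_r$}
\inf_{c\in\R}\intO|h-c|^r\,d\mu\le C\intO\ph^r|\nabla\ph|^{p-r}|\nabla h|^r\,dx
\quad\text{for all}~h\in\Lip.
\end{equation}
We need \PP{2} when $q=p>2$, and \PP{p} in all other cases. These inequalities are proved in Section~\ref{sec:prelim}, and the reduction is carried out in Section~\ref{sec:proof}.

\subsection{Arbitrary domains}

The upper bound in \eqref{eq:main} requires no assumptions on $\partial\Omega$. For the lower bound, the cases $q=p$ and $q<p$ turn out to be different. In the first one, \eqref{eq:YZ} is always true.

\begin{theorem}\label{thm:hom}
Let $q=p$ and let $\Omega$ be any domain of finite measure.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $1<p\le2$, then \eqref{eq:main} holds.
\item If $p>2$, then there exists $C=C(p,\Omega)>0$ such that $J[u]\ge C\|\nabla u^\perp\|_p^p$ for all $u\in\W$.
\end{enumerate}
\end{theorem}

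We do not know whether \ref{J} can be omitted from the full estimate \eqref{eq:main} when $q=p>2$. For $q<p$, it cannot.

\begin{theorem}\label{thm:sub}
Let $1\le q<p$ and let $\Omega$ be any domain of finite measure.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every nonnegative $u\in\W$ satisfies
\[
J[u]\ge\frac{p-q}{q(p-1)}\left(\|\nabla u\|_p^p-\lambda_1|u^\parallel|^p\right)\ge C(p,q)\,M[u],
\]
where $C(p,q)>0$ is independent of $\Omega$ and $N$.
\item The estimate \eqref{eq:main} holds in the whole of $\W$ if and only if \PP{p} holds.
\item Let $N\ge2$ and let $w:(0,1]\to(0,\infty)$ be continuous and nondecreasing. Assume that $w(t)/t\to0$ as $t\to0$, and that $w(t)\ge t^s$ for some $s>1$ and all small $t$. Then the lower bound in \eqref{eq:main} fails in
\[
\Omega=\{(x',x_N)\in\R^{N-1}\times(0,1):~|x'|<w(x_N)\}.
\]
\end{enumerate}
\end{theorem}

For $w(t)=t/\log(e/t)$, the boundary of this domain is H\"older continuous with every exponent less than $1$. So, for $q<p$, Lipschitz regularity is sufficient for \eqref{eq:main}, while no H\"older regularity is. The obstruction is that changing the sign of $\ph$ near the tip costs too little energy. A similar mechanism, in sets with infinitely many components, was used by \textsc{Brasco} \& \textsc{Franzina} \cite{BF} to show that $\lambda_1$ need not be isolated. Theorems~\ref{thm:hom} and~\ref{thm:sub} are proved in Section~\ref{sec:arb}.

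\subsection{Generalization}

As in \cite[Section~1.1]{BK}, one can project onto $\R\ph$ in other ways. Given a bounded linear functional $l$ on $\W$ with $l[\ph]=1$, set $Pu=u-l[u]\ph$ and
\[
M_l[u]=\intO\left(\big|l[u]\big||\nabla\ph|+|\nabla Pu|\right)^{p-2}|\nabla Pu|^2\,dx.
\]

\begin{theorem}\label{thm:gen}
Let $p$, $q$, $\Omega$ be such that \eqref{eq:main} holds. If $p\le2$, then \eqref{eq:main} remains true with $M_l$ in place of $M$ and with $C_1$ depending also on $l$. If $p>2$, then this is so if and only if there exists $C>0$ such that
\begin{equation}\label{eq:l}
\big|l[v]\big|\le C\|v\|_{\ph}\quad\text{for all}~v\in\W.
\end{equation}
\end{theorem}

In particular, let $q=p<2$ and $l[u]=\intO\ph u\,dx/\intO\ph^2\,dx$. By Theorems~\ref{thm:hom} and~\ref{thm:gen} and the H\"older inequality,
\[
J[u]\ge C\left(\big|l[u]\big|+\|\nabla Pu\|_p\right)^{p-2}\|\nabla Pu\|_p^2.
\]
This is the inequality conjectured in \cite{FT}, now in an arbitrary domain of finite measure. The proof of Theorem~\ref{thm:gen} is given in Section~\ref{sec:gen}.

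\subsection{Application to the nonlinear Fredholm alternative}

Consider the resonant problem
\begin{equation}\label{eq:res}
-\Delta_pu=\lambda_1\|u\|_q^{p-q}|u|^{q-2}u+f\quad\text{in}~\Omega,\qquad u=0\quad\text{on}~\partial\Omega.
\end{equation}
The next statement, proved in Section~\ref{sec:appl}, extends \cite[Theorem~1.4]{BK} to $1<q<2$ and to John domains. We refer to \cite{B} for recent related results.

\begin{theorem}\label{thm:ex}
Let $p>2$, $1<q\le p$, and let \ref{J} hold. Let $f$ be a linear functional on $\W$ such that $f[\ph]=0$ and $|f[v]|\le C_f\|v\|_{\ph}$ for all $v$. Then \eqref{eq:res} has a weak solution.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

The letter $C$ stands for positive constants which may change from line to line and, unless stated otherwise, depend only on $p$, $q$, and $\Omega$. We write $X\asymp Y$ if $X/Y$ is bounded from both sides by positive constants depending only on $p$. For $z\in\Lip$, we put
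\[
\bar z=\intO z\,d\mu,\qquad [z]_r=\left(\intO|z|^r\,d\mu\right)^{1/r},\qquad
I_r[z]=\intO\ph^r|\nabla\ph|^{p-r}|\nabla z|^r\,dx\quad(1<r\le p).
\]
Note that $\ph z\in\W$. Functions of this form are dense in $\W$, since they include $C_0^\infty(\Omega)$.

\subsection{Ground state identities}

For two vectors or two numbers $a,b$, let
\[
\B(a,b)=|b|^p-|a|^p-p|a|^{p-2}\langle a,b-a\rangle,\qquad V(a)=|a|^{\frac{p-2}{2}}a.
\]
We will often use the standard relations (see, e.g., \cite{DE})
\begin{equation}\label{eq:B}
\B(a,b)\asymp(|a|+|b-a|)^{p-2}|b-a|^2\asymp|V(a)-V(b)|^2.
\end{equation}
Define
\[
D[u]=\|\nabla u\|_p^p-\lambda_1|u^\parallel|^p
\quad\text{and, for $u=\ph z$ with $z\in\Lip$,}\quad
R[u]=\intO\B(z\nabla\ph,\nabla u)\,dx\ge0.
\]
The first formula in \eqref{eq:picone} below is the Picone identity \cite{AH}. Its combination with \eqref{eq:B} is also well known, see \cite{PTT,YZ2}.

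\begin{lemma}\label{lem:id}
For all $u\in\W$ and $t\in\R$, we have
\begin{equation}\label{eq:pyth}
\intO\B(t\nabla\ph,\nabla u)\,dx=D[u]+\lambda_1\B(t,u^\parallel)
\quad\text{and}\quad J[u]\le D[u]\asymp M[u].
\end{equation}
If $u=\ph z$ with $z\in\Lip$, then
\begin{gather}
\label{eq:picone}
R[u]=\|\nabla u\|_p^p-\lambda_1[z]_p^p,\qquad J[u]=R[u]+\lambda_1\left([z]_p^p-[z]_q^p\right)\ge R[u],\\
\label{eq:D}
D[u]=R[u]+\lambda_1\intO\B(\bar z,z)\,d\mu=R[u]+\lambda_1\min_{t\in\R}\intO\B(t,z)\,d\mu.
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:EL}, the integral in \eqref{eq:pyth} equals $\|\nabla u\|_p^p-\lambda_1|t|^p-p\lambda_1|t|^{p-2}t(u^\parallel-t)$, which is the claimed identity. Taking $t=u^\parallel$ and using \eqref{eq:B}, we get $D[u]\asymp M[u]$. The H\"older inequality gives $|u^\parallel|\le\|u\|_q$, that is, $J[u]\le D[u]$.

Testing \eqref{eq:EL} with $\ph|z|^p$ gives the formula for $R[u]$. The formula for $J[u]$ follows from $\|u\|_q=[z]_q\le[z]_p$. Finally, \eqref{eq:D} follows from $u^\parallel=\bar z$ and $\intO\B(t,z)\,d\mu=[z]_p^p-|\bar z|^p+\B(t,\bar z)$.
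\end{proof}

Thus, the upper bound in \eqref{eq:main} holds in any domain, and the lower bound is equivalent to $D\le CJ$. Since $D$ and $J$ are continuous in $\W$, we see from \eqref{eq:picone} and \eqref{eq:D} that \eqref{eq:main} will follow once we show that
\begin{equation}\label{eq:goal}
\min_{t\in\R}\intO\B(t,z)\,d\mu\le CJ[\ph z]\quad\text{for all}~z\in\Lip.
\end{equation}

\subsection{Estimates for \texorpdfstring{$\varphi_1$}{the minimizer}}

The estimates of this subsection do not require \ref{J}. Assertion (ii) of the next lemma is known, cf.\ \cite{BPZ}.

\begin{lemma}\label{lem:phi}
The following assertions hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $1<r\le p$ and $h\in\Lip$, then
\begin{equation}\label{eq:cacc}
\intO|\nabla\ph|^p|h|^r\,dx\le C\left([h]_r^r+I_r[h]\right).
\end{equation}
\item If $q<p$ and $\gamma=\frac{p}{p-q}$, then $\ph\ge Cd^\gamma$ in $\Omega$.
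\item If $q=p$, then $d\,|\nabla\ph|\le C\ph$ in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Test \eqref{eq:EL} with $\ph|h|^r$. By the H\"older inequality, the left-hand side $X$ of \eqref{eq:cacc} satisfies $X\le\lambda_1[h]_r^r+rX^{1-1/r}I_r[h]^{1/r}$. It remains to apply the Young inequality.

(ii) Fix $x\in\Omega$ and put $\varrho=d(x)/4$. Take $v\in C_0^\infty(B_{2\varrho}(x))$ with $v=1$ in $B_\varrho(x)$ and $|\nabla v|\le C/\varrho$. Since $R[v]\ge0$, \eqref{eq:picone} gives $\int_{B_\varrho(x)}\ph^{q-p}\,dy\le C\varrho^{N-p}$. Hence $\ph\ge C\varrho^\gamma$ on at least half of $B_\varrho(x)$. As $\ph$ is a positive $p$-superharmonic function, the weak Harnack inequality \cite{Tr} yields, for some $s=s(p,N)>0$,
\[
\ph(x)\ge C\Big(\varrho^{-N}\int_{B_\varrho(x)}\ph^s\,dy\Big)^{1/s}\ge C\varrho^\gamma.
\]

(iii) The function $\psi(y)=\ph(x+d(x)y)/\ph(x)$ solves $-\Delta_p\psi=\lambda_1d(x)^p\psi^{p-1}$ in $B_1(0)$, and $d$ is bounded because $|\Omega|<\infty$. The Harnack inequality \cite{Tr} gives $\psi\le C$ in $B_{1/2}(0)$. The interior gradient estimate \cite{Tol} then gives $|\nabla\psi(0)|\le C$.
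\end{proof}

For $p>2$, we also have to control the reciprocal of the weight $|\nabla\ph|^{p-2}$. We use the method of \textsc{Damascelli} \& \textsc{Sciunzi} \cite{DS}, keeping track of the distance to the boundary.

\begin{lemma}\label{lem:inv}
Let $q=p>2$ and let $\Omega$ be bounded. Then, for all $g,h\in\Lip$,
\begin{equation}\label{eq:inv}
\intO d\,\ph^p|g||\nabla h|\,dx\le C\left([g]_2^2+I_2[g]\right)^{1/2}I_2[h]^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The set $Z=\{x\in\Omega:\nabla\ph(x)=0\}$ has measure zero, since a local solution of $-\Delta_pv=F$ with bounded $F$ satisfies $F=0$ a.e.\ on $\{\nabla v=0\}$, see \cite{Lou}. In $\Omega\setminus Z$, the function $\ph$ is smooth and
\[
-\mathrm{div}(\mathbf{A}\nabla\partial_i\ph)=\lambda_1(p-1)\ph^{p-2}\partial_i\ph,
\quad\text{where}\quad
\mathbf{A}=|\nabla\ph|^{p-2}\Big(I+(p-2)\frac{\nabla\ph\otimes\nabla\ph}{|\nabla\ph|^2}\Big).
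\]
The eigenvalues of $\mathbf{A}$ lie between $|\nabla\ph|^{p-2}$ and $(p-1)|\nabla\ph|^{p-2}$. Let $\zeta$ be a Lipschitz function with compact support in $\Omega$, and let $\chi:[0,\infty)\to[0,1]$ be smooth, nondecreasing, and zero near $0$. Test the above equation with $\chi(|\nabla\ph|)\zeta^2\partial_i\ph$, which has compact support in $\Omega\setminus Z$, and sum over $i$. The term containing $\chi'$ is the integral of
\[
\chi'(|\nabla\ph|)\,\zeta^2|\nabla\ph|\,\big\langle\mathbf{A}\nabla|\nabla\ph|,\nabla|\nabla\ph|\big\rangle\ge0,
\]
and we drop it. Applying the Young inequality to the term containing $\nabla\zeta$, and then letting $\chi$ increase to $1$ in $(0,\infty)$, we get
\[
\int_{\Omega\setminus Z}|\nabla\ph|^{p-2}|D^2\ph|^2\zeta^2\,dx\le C\intO\left(|\nabla\ph|^p|\nabla\zeta|^2+\ph^{p-2}|\nabla\ph|^2\zeta^2\right)dx.
\]
The equation for $\ph$ gives $\ph^{p-1}\le C|\nabla\ph|^{p-2}|D^2\ph|$ in $\Omega\setminus Z$. Now take $\zeta=(d-\eps)_+g$ and let $\eps\to0$. By Lemma~\ref{lem:phi}~(iii) and (i),
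\[
\intO d^2\ph^{2p-2}|\nabla\ph|^{2-p}g^2\,dx
\le C\intO\left(\ph^2|\nabla\ph|^{p-2}|\nabla g|^2+|\nabla\ph|^pg^2+\ph^pg^2\right)dx
\le C\left([g]_2^2+I_2[g]\right).
\]
This and the Cauchy--Schwarz inequality imply \eqref{eq:inv}.
\end{proof}

\subsection{Weighted Poincar\'e inequalities}

Recall that $m$ is a \textit{median} of $h$ if $\mu(h>m)\le1/2$ and $\mu(h<m)\le1/2$. If $m$ is a median of $h$ or $m=\bar h$, then $|m-c|^r\le2[h-c]_r^r$ for all $c\in\R$. Therefore, \PP{r} together with \eqref{eq:cacc} implies that, for such $m$,
\begin{equation}\label{eq:median}
[h-m]_r^r+\intO|\nabla\ph|^p|h-m|^r\,dx\le CI_r[h].
\end{equation}

\begin{proposition}\label{prop:hom}
If $q=p$, then \PP{p} holds in any domain of finite measure.
\end{proposition}
\begin{proof}
Otherwise, there are $h_n\in\Lip$ with $\bar h_n=0$, $[h_n]_p=1$, and $I_p[h_n]\to0$. By \eqref{eq:cacc}, $\{\ph h_n\}$ is bounded in $\W$, and so a subsequence converges in $L^p(\Omega)$. Since $q=p$, this means that $h_n\to h$ in $L^p(\mu)$, with $\bar h=0$ and $[h]_p=1$. But $\nabla h_n\to0$ in $L^p_{\mathrm{loc}}(\Omega)$, so $h$ is constant, which is impossible.
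\end{proof}

The assumption \ref{J} enters only through the next lemma. Both of its assertions are known, see \cite{DD,HS} for (i) and \cite{MV} for (ii). Short proofs are included in Appendix~\ref{sec:app}. We write $h_{B_0}$ for the Lebesgue mean of $h$ over the ball $B_0=B_{d(x_0)/2}(x_0)$.

\begin{lemma}\label{lem:john}
Let \ref{J} hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $r\ge1$ and $a\ge0$, there exists $C=C(r,a,\Omega)$ such that every locally Lipschitz $h$ satisfies
\[
\intO d^a|h-h_{B_0}|^r\,dx\le C\intO d^{a+r}|\nabla h|^r\,dx.
\]
\item For any $\ell_0>0$, there is a function $\omega$ with $\omega(\eps)\to0$ as $\eps\to0$ such that every cube $Q$ of side $\ell\le\ell_0$ satisfies $|\{x\in Q\cap\Omega:\,d(x)<\eps\ell\}|\le\omega(\eps)|Q|$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:sub}
If $q<p$ and \ref{J} holds, then \PP{p} holds.
\end{proposition}
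\begin{proof}
Let $h\in\Lip$ with $h_{B_0}=0$, and let $\gamma=p/(p-q)$. For $K>1$ to be chosen later, put $G=\{x\in\Omega:\ph\le Kd^\gamma\}$. Since $\gamma q+p=\gamma p$, Lemma~\ref{lem:john}~(i) and Lemma~\ref{lem:phi}~(ii) give
\begin{equation}\label{eq:G}
\int_G|h|^p\,d\mu\le K^q\intO d^{\gamma q}|h|^p\,dx\le CK^q\intO d^{\gamma p}|\nabla h|^p\,dx\le CK^qI_p[h].
\end{equation}

We split $\Omega\setminus G$ according to the size of $\ph$. For $k\in\mathbb{Z}$ with $2^k\le\|\ph\|_\infty$, let
\[
\ell_k=2^{k/\gamma},\qquad S_k=\{2^k\le\ph<2^{k+1}\}\setminus G,\qquad T_k=\{2^{k-1}\le\ph\le2^{k+2}\}.
\]
Then $\ph^{q-p}\le\ell_k^{-p}$ in $S_k$, and $\ell_k^{-p}\le C\ph^{q-p}$ in $T_k$. Moreover, $d<\eps\ell_k$ in $S_k$, where $\eps=(2/K)^{1/\gamma}$. By Lemma~\ref{lem:john}~(ii) with $\ell_0=\|\ph\|_\infty^{1/\gamma}$, we have $|S_k\cap Q|\le\omega(\eps)|Q|$ for every cube $Q$ of side $\ell_k$.

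Fix $s>p$ such that $W^{1,p}$ is embedded in $L^s$ on the unit cube, and put $\nu=1-p/s$. Tile $\R^N$ by cubes of side $\ell_k$ and apply the H\"older and Sobolev inequalities in each of them. This gives
\begin{equation}\label{eq:tile}
\ell_k^{-p}\int_{S_k}|v|^p\,dx\le C\omega(\eps)^\nu\int_{\R^N}\left(|\nabla v|^p+\ell_k^{-p}|v|^p\right)dx
\quad\text{for all}~v\in W^{1,p}(\R^N).
\end{equation}
Let $\chi$ be a smooth function supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. The function $v=\chi(2^{-k}\ph)\ph h$ belongs to $\W$, and we extend it by zero. It equals $\ph h$ in $S_k$, and
\[
|v|\le C\ph|h|\mathbf{1}_{T_k},\qquad|\nabla v|\le C\left(|h||\nabla\ph|+\ph|\nabla h|\right)\mathbf{1}_{T_k}.
\]
Hence, \eqref{eq:tile} yields
\[
\int_{S_k}|h|^p\,d\mu\le C\omega(\eps)^\nu\int_{T_k}\left(|\nabla\ph|^p|h|^p+\ph^p|\nabla h|^p+\ph^q|h|^p\right)dx.
\]
Each point lies in at most four sets $T_k$. Summing over $k$ and using \eqref{eq:cacc}, we obtain
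\[
\int_{\Omega\setminus G}|h|^p\,d\mu\le C\omega(\eps)^\nu\left([h]_p^p+I_p[h]\right),
\]
with $C$ independent of $K$. Choose $K$ so large that $C\omega(\eps)^\nu\le1/2$. Adding \eqref{eq:G}, we get $[h]_p^p\le CI_p[h]$.
\end{proof}

For convex domains, the next result is due to \textsc{Chen} \& \textsc{Hauer} \cite{CH}. Their proof also combines a bound for the reciprocal weight with an $L^1$ Poincar\'e inequality. Here, Lemmas~\ref{lem:inv} and~\ref{lem:john} take the place of the log-concavity of $\ph$.

\begin{proposition}\label{prop:deg}
If $q=p>2$ and \ref{J} holds, then \PP{2} holds.
\end{proposition}
\begin{proof}
Suppose that there are $h_n\in\Lip$ with $\bar h_n=0$, $[h_n]_2=1$, and $I_2[h_n]\to0$. Applying \eqref{eq:inv} with $g=1$ and with $g=h_n$, we get
\begin{equation}\label{eq:small}
\intO d\,\ph^p(1+|h_n|)|\nabla h_n|\,dx\to0.
\end{equation}
So, $\{h_n\}$ and $\{h_n^2\}$ are bounded in $L^1_{\mathrm{loc}}(\Omega)$ and their gradients tend to zero in this space. By the Rellich theorem and the connectedness of $\Omega$, there is a constant $c$ such that, along a subsequence, $h_n\to c$ a.e.\ and $h_n^2\to c^2$ in $L^1_{\mathrm{loc}}(\Omega)$. Being bounded in $L^2(\mu)$, the sequence $\{h_n\}$ converges to $c$ weakly in $L^2(\mu)$, and hence $c=0$.

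Apply Lemma~\ref{lem:john}~(i) with $r=1$ and $a=0$ to $H_n=\ph^ph_n^2$. Since $(H_n)_{B_0}\to0$, we deduce from \eqref{eq:small} that
\[
1=\intO H_n\,dx\le o(1)+C\intO d\,|\nabla H_n|\,dx\le o(1)+C\intO d\,\ph^{p-1}|\nabla\ph|h_n^2\,dx.
\]
For a fixed $\eps>0$, the part of the last integral over the compact set $\{d\ge\eps\}$ tends to zero. The remaining part is at most $\eps\intO(\ph^p+|\nabla\ph|^p)h_n^2\,dx\le C\eps$, by \eqref{eq:cacc} with $r=2$. Thus $1\le C\eps$ for every $\eps>0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We verify \eqref{eq:goal} in three cases. In each of them, $\Omega$ is an arbitrary domain of finite measure supporting the relevant inequality \PP{r}. Throughout this section, $u=\ph z$ with $z\in\Lip$.

\subsection{Proof for \texorpdfstring{$q<p$}{q<p}}

The Jensen gap in \eqref{eq:picone} already controls $|u|$.

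\begin{lemma}\label{lem:abs}
Let $q<p$ and $\theta=\frac{p-q}{q(p-1)}$. Then $J[v]\ge\theta D[|v|]$ for all $v\in\W$.
\end{lemma}
\begin{proof}
By density, we may take $v=u=\ph z$. We have $\theta\in(0,1]$ and $\frac1q=\theta+\frac{1-\theta}{p}$. The H\"older and Young inequalities give $[z]_q^p\le\theta[z]_1^p+(1-\theta)[z]_p^p$. Hence, by \eqref{eq:picone},
\[
J[u]\ge R[u]+\theta\lambda_1\left([z]_p^p-[z]_1^p\right)\ge\theta\left(\|\nabla u\|_p^p-\lambda_1[z]_1^p\right)=\theta D[|u|].\qedhere
\]
\end{proof}

It remains to show that a change of sign is sufficiently expensive.

\begin{lemma}\label{lem:case1}
If $q<p$ and \PP{p} holds, then \eqref{eq:main} holds.
\end{lemma}
\begin{proof}
We may assume that $z\not\equiv0$ and, replacing $z$ by $-z$ if necessary, that $\mu(z<0)\le1/2$. Put $t=[z]_1>0$ and $v=|u|=\ph|z|$. Then $v^\parallel=t$ and $R[v]=R[u]$. Lemmas~\ref{lem:id} and~\ref{lem:abs} yield
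\begin{equation}\label{eq:three}
\intO\B(t\nabla\ph,\nabla v)\,dx+\intO\B(|z|\nabla\ph,\nabla v)\,dx+\intO\B(t,|z|)\,d\mu\le CJ[u].
\end{equation}
In the set $S=\{|z|<t/2\}$, \eqref{eq:B} and the triangle inequality give
\begin{gather*}
t^p|\nabla\ph|^p\le C\big|V(t\nabla\ph)-V(|z|\nabla\ph)\big|^2\le C\B(t\nabla\ph,\nabla v)+C\B(|z|\nabla\ph,\nabla v),\\
|\nabla v|^p=|V(\nabla v)|^2\le2t^p|\nabla\ph|^p+C\B(t\nabla\ph,\nabla v).
\end{gather*}
Also, $\ph|\nabla z|\le|\nabla v|+t|\nabla\ph|$ a.e.\ in $S$. Therefore, \eqref{eq:three} implies $\int_S\ph^p|\nabla z|^p\,dx\le CJ[u]$.

The function $h=\min\{\max\{-z,0\},t/2\}$ has median $0$, and $|\nabla h|\le|\nabla z|\mathbf{1}_S$ a.e. By \eqref{eq:median},
\begin{equation}\label{eq:neg}
t^p\mu(z\le-t/2)\le C[h]_p^p\le CI_p[h]\le CJ[u].
\end{equation}
Finally, we claim that
\begin{equation}\label{eq:pt}
\B(t,z)\le C\B(t,|z|)+Ct^p\mathbf{1}_{\{z\le-t/2\}}.
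\end{equation}
This is trivial where $z\ge0$. Where $z<0$, \eqref{eq:B} gives $\B(t,z)\le C(t^p+|z|^p)\le Ct^p+C\B(t,|z|)$, and $t^p\le C\B(t,|z|)$ if, in addition, $z>-t/2$. Integrating \eqref{eq:pt} and using \eqref{eq:three} and \eqref{eq:neg}, we arrive at \eqref{eq:goal}.
\end{proof}

\subsection{Proof for \texorpdfstring{$q=p\le2$}{q=p<=2}}

\begin{lemma}\label{lem:case2}
If $p\le2$ and \PP{p} holds, then \eqref{eq:main} holds.
\end{lemma}
\begin{proof}
Let $m$ be a median of $z$. Put
\[
s=|z-m|,\qquad\kappa=\frac{s}{|m|+s}\in[0,1],\qquad h=\kappa^{\frac2p-1}(z-m),
\]
with $\kappa\equiv1$ if $m=0$. As a function of $z$, $h$ has the derivative $\frac2p\kappa^{\frac2p-1}-(\frac2p-1)\kappa^{\frac2p}\in[0,\frac2p\kappa^{\frac2p-1}]$. Hence, $h\in\Lip$, $0$ is a median of $h$, and
\begin{equation}\label{eq:h}
|h|^p=\kappa^2(|m|+s)^p\asymp\B(m,z),\qquad|\nabla h|^p\le C\kappa^{2-p}|\nabla z|^p.
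\end{equation}
Denote $a=(|m|+s)|\nabla\ph|$ and $b=\ph|\nabla z|$. For any $\eps>0$, we have
\begin{equation}\label{eq:young}
\kappa^{2-p}b^p\le\eps^p\kappa^2a^p+(1+\eps^{-1})^{2-p}(a+b)^{p-2}b^2.
\end{equation}
Indeed, the first term on the right is enough if $b\le\eps\kappa a$. Otherwise, $\kappa(a+b)\le(1+\eps^{-1})b$, and the second term is enough.

Here, $\kappa^2a^p=|\nabla\ph|^p|h|^p$. Since $a\ge|z||\nabla\ph|$ and $p\le2$, \eqref{eq:B} gives $(a+b)^{p-2}b^2\le C\B(z\nabla\ph,\nabla u)$. Integrating \eqref{eq:young} and using \eqref{eq:h} and \eqref{eq:median}, we get
\[
I_p[h]\le C\eps^pI_p[h]+C(1+\eps^{-1})^{2-p}R[u].
\]
Fixing a small $\eps$, we conclude that
\[
\intO\B(m,z)\,d\mu\le C[h]_p^p\le CI_p[h]\le CR[u]\le CJ[u].\qedhere
\]
\end{proof}

\subsection{Proof for \texorpdfstring{$q=p>2$}{q=p>2}}

\begin{lemma}\label{lem:case3}
If $p>2$ and \PP{2} holds, then \eqref{eq:main} holds.
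\end{lemma}
\begin{proof}
Let $h=V(z)\in\Lip$, so that $|\nabla h|^2=\frac{p^2}{4}|z|^{p-2}|\nabla z|^2$. By \eqref{eq:B},
\[
I_2[h]=\frac{p^2}{4}\intO|z\nabla\ph|^{p-2}|\ph\nabla z|^2\,dx\le CR[u].
\]
Choose $t\in\R$ with $V(t)=\bar h$. Then \eqref{eq:B} and \eqref{eq:median} give
\[
\intO\B(t,z)\,d\mu\le C[h-\bar h]_2^2\le CI_2[h]\le CR[u]\le CJ[u].\qedhere
\]
\end{proof}

\noindent
Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:sub} and Lemma~\ref{lem:case1} if $q<p$, from Proposition~\ref{prop:hom} and Lemma~\ref{lem:case2} if $q=p\le2$, and from Proposition~\ref{prop:deg} and Lemma~\ref{lem:case3} if $q=p>2$.

\section{Arbitrary domains. Proofs of Theorems \ref{thm:hom} and \ref{thm:sub}}\label{sec:arb}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Assertion (i) follows from Proposition~\ref{prop:hom} and Lemma~\ref{lem:case2}. For (ii), we argue as in \cite{YZ2}, using Proposition~\ref{prop:hom} instead of the Poincar\'e inequality for log-concave weights. By density, let $u=\ph z$ with $z\in\Lip$. Then $u^\perp=\ph(z-\bar z)$, and \eqref{eq:median}, \eqref{eq:B} yield
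\[
\|\nabla u^\perp\|_p^p\le C\intO|\nabla\ph|^p|z-\bar z|^p\,dx+CI_p[z]\le CI_p[z]\le CR[u]=CJ[u].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
(i) This follows from Lemma~\ref{lem:abs} and the relation $D\asymp M$.

\smallskip
(ii) The sufficiency of \PP{p} is Lemma~\ref{lem:case1}. Conversely, assume that $D\le CJ$ in $\W$. Let $g\in\Lip$ satisfy $0\le g\le1$ and $\mu(g>0)\le1/2$, and put $E=\{0<g<1\}$. We first show that
\begin{equation}\label{eq:cap}
\mu(g=1)\le C_*\left(\mu(E)+I_p[g]\right),
\end{equation}
with $C_*$ independent of $g$.

Let $z=\max\{-1,\min\{1,3-6g\}\}$ and $u=\ph z$. Since $z=1$ on $\{g=0\}$, we have $\bar z\ge0$, and hence $\B(\bar z,-1)\ge1$. Since $z=-1$ on $\{g=1\}$, \eqref{eq:D} gives $D[u]\ge\lambda_1\mu(g=1)$. On the other hand, $|z|\le1$ in $\Omega$ and $|z|=1$ outside $E$, so
\[
[z]_p^p-[z]_q^p\le1-(1-\mu(E))^{p/q}\le\frac pq\,\mu(E).
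\]
The integrand of $R[u]$ vanishes a.e.\ outside $E'=\{1/3\le g\le2/3\}$. Applying \eqref{eq:cacc} to $g(1-g)$, which is at least $2/9$ in $E'$ and zero outside $E$, we get
\[
R[u]\le C\int_{E'}\left(|\nabla\ph|^p+\ph^p|\nabla g|^p\right)dx\le C\left(\mu(E)+I_p[g]\right).
\]
In view of \eqref{eq:picone}, the inequality $D[u]\le CJ[u]$ now gives \eqref{eq:cap}.

We pass from \eqref{eq:cap} to \PP{p} by a variant of the truncation method of \textsc{Maz'ya} \cite{Maz}. Put $\tau=C_*/(1+C_*)$ and fix $b>1$ with $\tau b^p<1$. Let $h\in\Lip$ be nonnegative with $\mu(h>0)\le1/2$, and denote $m_k=\mu(h\ge b^k)$ for $k\in\mathbb{Z}$. Apply \eqref{eq:cap} to $g=\min\{1,(h-b^k)_+/(b^{k+1}-b^k)\}$. Here, $\mu(g=1)=m_{k+1}$ and $\mu(E)\le m_k-m_{k+1}$, so
\[
m_{k+1}\le\tau m_k+\frac{1}{(b-1)^pb^{kp}}\int_{\{b^k<h<b^{k+1}\}}\ph^p|\nabla h|^p\,dx.
\]
The sum $\Sigma=\sum_kb^{kp}m_k$ is finite because $h$ is bounded. Multiplying by $b^{(k+1)p}$ and summing, we get $\Sigma\le\tau b^p\Sigma+b^p(b-1)^{-p}I_p[h]$. Consequently, $[h]_p^p\le b^p\Sigma\le CI_p[h]$. For a general $h$ with median $m$, we apply this to $(h-m)_+$ and $(m-h)_+$ and obtain \PP{p}.

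\smallskip
(iii) By (ii), it is enough to disprove \PP{p}. Suppose that it holds, and put
\[
F(t)=\int_{\Omega\cap\{x_N<t\}}\ph^p\,dx.
\]
For small $t$, the function $h=(t-x_N)_+$ has median $0$, and $I_p[h]=F(t)$. By \eqref{eq:median}, $\|\nabla(\ph h)\|_p^p\le CF(t)$. The function $\ph h\in\W$ vanishes outside the slab $\{|x_1|\le w(t)\}$. Hence, the one-dimensional Poincar\'e inequality in the variable $x_1$ gives
\[
(t/2)^pF(t/2)\le\|\ph h\|_p^p\le Cw(t)^p\|\nabla(\ph h)\|_p^p\le Cw(t)^pF(t).
\]
Thus $F(t/2)/F(t)\to0$ as $t\to0$. Since $F$ is monotone, it follows that $F(t)=O(t^j)$ for every $j>0$.

However, $\Omega\cap\{x_N<t\}$ contains the cylinder $\{t/2<x_N<t,\ |x'|<w(t/2)\}$, and so it contains a ball of radius $Ct^s$ for all small $t$. By Lemma~\ref{lem:phi}~(ii), $F(t)\ge Ct^{s(N+\gamma p)}$, which is a contradiction.
\end{proof}

\begin{remark}
The test function $u=\ph z$ used to derive \eqref{eq:cap} satisfies $\|\nabla u^\perp\|_p^p\ge\lambda_1[z-\bar z]_p^p\ge\lambda_1\mu(g=1)$, because $R[u^\perp]\ge0$. Therefore, for $q<p$ and $p\ge2$, the seemingly weaker inequality $J[u]\ge C\|\nabla u^\perp\|_p^p$ is also equivalent to \PP{p}. In particular, \eqref{eq:YZ} fails in the above cusps, in contrast to Theorem~\ref{thm:hom}.
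\end{remark}

\section{Generalization. Proof of Theorem \ref{thm:gen}}\label{sec:gen}

Since $l[u]-u^\parallel=l[u^\perp]$, we see from \eqref{eq:B} and from \eqref{eq:pyth} with $t=l[u]$ that
\[
M_l[u]\asymp M[u]+\lambda_1X[u],\quad\text{where}\quad X[u]=\left(|u^\parallel|+\big|l[u^\perp]\big|\right)^{p-2}\big|l[u^\perp]\big|^2.
\]
So, the upper bound $J\le CM_l$ always holds, and the lower bound is equivalent to $X\le CM$. In this section, constants may depend on $l$.

Let $p\le2$. The function $s\mapsto(|u^\parallel|+s)^{p-2}s^2$ is increasing and $|l[u^\perp]|\le C\|\nabla u^\perp\|_p$. Hence, $X\le CM$ by the first inequality in \eqref{eq:holder}.

Let $p>2$. Then $X\le CM$ is equivalent to
\begin{equation}\label{eq:X}
|u^\parallel|^{p-2}\big|l[u^\perp]\big|^2+\big|l[u^\perp]\big|^p\le C\left(|u^\parallel|^{p-2}\|u^\perp\|_{\ph}^2+\|\nabla u^\perp\|_p^p\right),
\end{equation}
which clearly follows from \eqref{eq:l}. Conversely, substitute $u=\ph+\eps v^\perp$ into \eqref{eq:X}, divide by $\eps^2$, and let $\eps\to0$. This gives $|l[v^\perp]|\le C\|v^\perp\|_{\ph}$. By \eqref{eq:EL} and the Cauchy--Schwarz inequality, $|v^\parallel|\le\lambda_1^{-1/2}\|v\|_{\ph}$, and hence $\|v^\perp\|_{\ph}\le2\|v\|_{\ph}$. Since $l[v]=v^\parallel+l[v^\perp]$, we obtain \eqref{eq:l}.
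\qed

\begin{remark}
The condition \eqref{eq:l} is not listed in \cite[Theorem~1.3]{BK}, but it is used there implicitly, when \cite[Lemma~4.2]{BK} is applied with the norm $\|\cdot\|_{\ph}$. For $p>2$, it is not automatic. Indeed, concentrating test functions show that $\|\cdot\|_{\ph}$ is strictly weaker than the norm of $\W$. By the uniform boundedness principle, some bounded functional on $\W$ violates \eqref{eq:l}, and it can be normalized by adding a multiple of $v\mapsto v^\parallel$.
\end{remark}

\section{Application. Proof of Theorem \ref{thm:ex}}\label{sec:appl}

With \eqref{eq:BK} at hand, we follow the argument of \cite{BK,FT}. We may assume that $f\neq0$. Since $\|v\|_{\ph}\le C\|\nabla v\|_p$ by the H\"older inequality, the functional $\mathcal{E}[u]=\frac1pJ[u]-f[u]$ is of class $C^1$ in $\W$. It is weakly lower semicontinuous, and its critical points solve \eqref{eq:res}. Also, $\inf\mathcal{E}<0$, because $\mathcal{E}[\eps v]<0$ if $f[v]>0$ and $\eps>0$ is small.

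Let $\{u_n\}$ be a minimizing sequence with $\mathcal{E}[u_n]\le-\eta<0$. Theorem~\ref{thm:main} and the equality $f[u_n]=f[u_n^\perp]$ give
\[
\eta+C\left(|u_n^\parallel|^{p-2}\|u_n^\perp\|_{\ph}^2+\|\nabla u_n^\perp\|_p^p\right)\le C_f\|u_n^\perp\|_{\ph}.
\]
It follows that $\{\|\nabla u_n^\perp\|_p\}$ is bounded and that $\|u_n^\perp\|_{\ph}\ge\eta/C_f$. As $p>2$, the same inequality then bounds $\{u_n^\parallel\}$. So, $\{u_n\}$ is bounded in $\W$, and any of its weak limit points minimizes $\mathcal{E}$.
\qed

\appendix
\section{Appendix. Proof of Lemma \ref{lem:john}}\label{sec:app}

We denote by $\mathcal{M}$ the Hardy--Littlewood maximal operator.

(i) We use the duality argument of \cite{DD}. Fix $x\in\Omega$ and a curve $\sigma$ from \ref{J}. Put $T=d(x_0)/c_0\ge L$, and extend $\sigma$ by $\sigma(t)=x_0$ for $t\in[L,T]$. Let $\Phi(t)$ be the mean of $h$ over the ball $U_t=B_{c_0t/2}(\sigma(t))$. The function $\Phi$ is Lipschitz, $\Phi(0+)=h(x)$, $\Phi(T)=h_{B_0}$, and
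\[
|\Phi'(t)|\le Ct^{-N}\int_{U_t}|\nabla h|\,dy\quad\text{for a.e.}~t.
\]
Every $y\in U_t$ satisfies $|x-y|\le2t$ and $t\le2d(y)/c_0$, and hence $d(x)\le Cd(y)$. Therefore,
\[
d(x)^{a/r}|h(x)-h_{B_0}|\le C\intO d(y)^{a/r}|\nabla h(y)|\int_0^{2d(y)/c_0}t^{-N}\mathbf{1}_{\{|x-y|\le2t\}}\,dt\,dy.
\]
Multiply by a nonnegative $g\in L^{r'}(\Omega)$, extended by zero, and integrate over $x$. This gives
\[
\intO d^{a/r}|h-h_{B_0}|\,g\,dx\le C\intO d^{1+a/r}|\nabla h|\,\mathcal{M}g\,dy.
\]
The claim follows by duality, since $\mathcal{M}$ is bounded in $L^{r'}$ for $1<r'\le\infty$.

(ii) Let $S=\{x\in Q\cap\Omega:d(x)<\eps\ell\}$. For $s\in[\eps\ell,\min\{\ell,d(x_0)\}]$, put
\[
A_s=\{y\in\Omega:~s/2<d(y)<3s/2,~\mathrm{dist}(y,Q)\le2\ell/c_0\}.
\]
The curve starting at $x\in S$ passes through a point $y$ with $d(y)=s$, and $|x-y|\le s/c_0$ by \ref{J}. Then $B_{s/2}(y)\subset A_s\cap B_{2s/c_0}(x)$, so that $\mathcal{M}\mathbf{1}_{A_s}\ge(c_0/4)^N$ in $S$. The weak type $(1,1)$ inequality gives $|S|\le C|A_s|$.

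The sets $A_s$ with $s=3^j\eps\ell$, $j=0,1,\dots$, are disjoint, and their total measure is at most $C|Q|$. The number of admissible indices $j$ is at least $n(\eps)=\log_3(\min\{1,d(x_0)/\ell_0\}/\eps)$. Hence, $|S|\le C|Q|/n(\eps)$ for all small $\eps$.
\qed

\end{document}
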